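# The Frustration Hierarchy of Two Dimensional $\pm J$ Spin Glasses at All Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact geometric formula for every level of Song's frustration hierarchy for the planar $\pm J$ spin glass, which had been described geometrically only at the first level. Each effective operator is Hermitian, and its characteristic polynomial is a sum of squared signed counts of partial pairings of the frustrated plaquettes. On the square lattice the kernel dimensions obey a sharp sum rule in every sample. As a consequence, the energy formula survives the thermodynamic limit. For symmetric disorder the error after $k$ levels is $O(k^{-3})$ per spin. The truncated entropy per spin stays above a positive constant at all levels.

**Introduction –** The ground states of a planar Ising spin glass are the shortest pairings of its frustrated plaquettes [1,2]. This solves any given sample, but it provides no formula for quenched averages. Free fermions offer a more analytic route. Blackman and Poulter showed that each frustrated plaquette carries a zero mode, and that lifting these modes order by order gives the ground-state energy and entropy [3]. Song obtained such an expansion from a self-dual determinant, as a hierarchy of operators $H_1,H_2,\dots$ with nested kernels [4]. That work proves that $H_1$ is Hermitian and expresses its characteristic polynomial through percolation clusters. It leaves open whether the higher operators are Hermitian, whether they have a geometric description, and whether the entropy decreases to zero as levels are added. Links with matching theory are known at the two ends of such hierarchies. Zero modes of a hopping matrix are tied to maximum matchings [5], and the smallest eigenvalue is tied to the best single pair of defects [6,7]. We know of no exact description of the levels in between, and of no volume-independent bound showing that the high levels contribute little.

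In this Letter, we supply both and answer the three questions above. The structural results hold for every 2-connected plane graph and every choice of signs. On the square lattice we then prove that the energy series converges in infinite volume, with explicit rates. For the entropy series we obtain bounds from both sides, but not convergence.

**Self-dual formula –** Let $\mathbf G=(\mathbf V,\mathbf E)$ be a finite 2-connected plane graph. Its faces, including the outer one, form the set $\mathbf V^*$ of dual vertices. The Hamiltonian is
$$\mathcal H=-\sum_{(ij)\in\mathbf E}J_{ij}\sigma_i\sigma_j,\qquad J_{ij}=\pm1 .$$
A face $f$, of degree $d_f$, is frustrated if the product $W_f$ of its couplings is $-1$. We write $T$ for the set of frustrated faces.

The operators of Refs. [4,8] act on the $2|\mathbf E|$ corners, that is, incident vertex–face pairs. The operator $D$ turns a corner $q$ one step around its vertex, across an edge $e(q)$. The operator $C:=D^{*\dagger}$ moves $q$ one step around its face, along the same edge. Their nonzero entries are phases with three properties:

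1. The entries of $D$ around a vertex multiply to $-1$.
2. The entries of $C$ around a face $f$ multiply to $-W_f$.
3. The operator $K:=C^\dagger D$, which exchanges the two corners with the same $e(q)$, satisfies $K^2=-I$.

These properties fix $D$ and $C$ up to gauge, and we use a gauge in which they are real (see Appendix A). With $x:=e^{-2\beta}$, the matrix
$$U:=\frac{2x}{1+x^2}D+\frac{1-x^2}{1+x^2}C \tag{1}$$
is orthogonal. It is a network model of the kind used in Ref. [9].

A *join* of an even set $S\subseteq\mathbf V^*$ is a set of dual edges with odd degree exactly on $S$. Let $\tau(S)$ be the smallest size of a join. The joins of $T$ are the possible sets of unsatisfied bonds, so $E_0=-|\mathbf E|+2\tau(T)$.

Mark one corner $q_f$ in each $f\in T$, and call its vertex $v_f$. For an even set $R\subseteq T$ of faces left unpaired, define
$$P_R(x):=\sum_{F\text{ a join of }T\setminus R}\epsilon_R(F)\,x^{|F|}=c_R\,x^{\ell_R}+O(x^{\ell_R+1}). \tag{2}$$
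Two joins $F,F'$ have opposite signs $\epsilon_R=\pm1$ exactly when the loops $F\triangle F'$ enclose $v_f$ for an odd number of $f\in R$. The overall sign will not matter. The leading coefficient $c_R$ is a nonzero integer, and we set $\ell_R=\infty$ if $P_R=0$.

For $\Theta=\sum_{f\in T}\theta_f|q_f\rangle\langle q_f|$ we have the defect identity (see Appendix A)
$$\det[I-U+(I+U)\Theta]=\frac{2^{|\mathbf V^*|}}{(1+x^2)^{|\mathbf E|}}\sum_{R}P_R(x)^2\prod_{f\in R}\theta_f . \tag{3}$$
Since $Z=2x^{-|\mathbf E|/2}P_\emptyset$, the case $\Theta=0$ is the self-dual formula of Ref. [8]. The ratios $P_R/P_\emptyset$ are Kadanoff–Ceva correlators [10], and Eq. (3) is a form of their known Pfaffian structure [11]. We will use it to read off the hierarchy.

**Ground State Hierarchy –** Start from $M_0(x):=I-U$ and put $\mathcal K_k:=\ker M_k(0)$. Let the superscripts $0$ and $1$ refer to $\mathcal K_k$ and its orthogonal complement. The hierarchy is
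$$M_{k+1}:=x^{-1}\left[M_k^{00}-M_k^{01}(M_k^{11})^{-1}M_k^{10}\right],\qquad 2iH_{k+1}:=M_{k+1}(0). \tag{4}$$
Ref. [4] omits a factor $1/(1+x^2)$ from the perturbation. This does not affect $H_1$, $H_2$ or $H_3$, and we keep the exact matrix.

The space $\mathcal K_0$ has an orthonormal basis $|f\rangle$, $f\in T$, where $|f\rangle$ has entries $\pm d_f^{-1/2}$ on the corners of $f$. The operator $H_k$ acts on $\mathcal K_{k-1}$ and has kernel $\mathcal K_k$. We write $n_k:=\dim\mathcal K_k$.

Unitarity passes down the hierarchy in the form (see Appendix B)
$$M_k+M_k^\dagger=x^kM_k^\dagger M_k . \tag{5}$$
Setting $x=0$ shows that *every $H_k$ is Hermitian*, as conjectured in Ref. [4]. In our gauge $iH_k$ is real and antisymmetric. The analogous symmetry is built into the scheme of Ref. [3], which starts from an antisymmetric matrix.

Write $d_R:=\prod_{f\in R}d_f$, and let ${\det}'$ be the product of the nonzero eigenvalues. The energy and entropy truncated at level $k$ are
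$$E^{(k)}:=-|\mathbf E|+\sum_{j=0}^kn_j,\qquad S^{(k)}:=\ln2+\frac12\ln\Big[d_T\prod_{j=1}^k{\det}'(iH_j)\Big]. \tag{6}$$
The main formula of Ref. [4] states that in a finite sample they equal $E_0$ and $S_0$ once $k$ is large.

**Level-$k$ Frustration –** Our first main result computes each level directly from the joins, without passing through the lower levels. For $k\ge1$, let $\mathcal M_k$ be the family of even sets $R\subseteq T$ that minimize
$$2\ell_R+k|R| .$$
Thus the level acts as a price for leaving a frustrated face unpaired. Let $\mathcal R_k$ consist of the members of $\mathcal M_k$ of least size, and define the positive integers
$$\mathsf m_0:=d_T,\qquad \mathsf m_k:=\sum_{R\in\mathcal R_k}c_R^2\,d_R .$$
Then, for every $k\ge1$ (see Appendix C),
$$E^{(k-1)}=-|\mathbf E|+\min_R\,(2\ell_R+k|R|), \tag{7}$$
$$\det(t+iH_k)=\frac1{\mathsf m_{k-1}}\sum_{R\in\mathcal M_k}c_R^2\,d_R\,t^{|R|}. \tag{8}$$
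In particular, $n_k$ is the size of the sets in $\mathcal R_k$, and
$${\det}'(iH_k)=\frac{\mathsf m_k}{\mathsf m_{k-1}},\qquad S^{(k)}=\ln 2+\frac12\ln\mathsf m_k . \tag{9}$$
So every pseudo-determinant is rational, and its denominator cancels the contribution of the earlier levels. Ref. [4] observed this pattern numerically at level 2.

The kernel itself is also geometric. Let $\Pi_k$ be the orthogonal projector onto $\ker H_k$, written in the basis $|f\rangle$. Its principal minors of size $n_k$ are
$$\det(\Pi_k)_{R}=\begin{cases}c_R^2\,d_R/\mathsf m_k,&R\in\mathcal R_k,\\ 0,&\text{otherwise.}\end{cases} \tag{10}$$
A smaller principal minor, on a set $S$, is the sum of these over $R\supseteq S$. Principal minors determine a real symmetric matrix up to conjugation by diagonal signs [12]. Hence Eq. (10) determines $\ker H_k$ up to the gauge freedom $|f\rangle\to\pm|f\rangle$.

At $k=1$, the coefficient $c_R$ is a signed count of dimer coverings of $T\setminus R$. Squaring it turns Eq. (8) into the cycle-cover formula of Ref. [4]. For an example at a higher level, take just two frustrated plaquettes, displaced by $(a,b)$ with $a,b\ge0$, deep inside a square lattice. At $k=a+b$ we have $\mathcal M_k=\{\emptyset,T\}$, so $H_k$ has eigenvalues $\pm\frac14\binom{a+b}{a}$.

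Cancellations in Eq. (2) can only raise $\ell_R$ above $\tau(T\setminus R)$. Therefore
$$-|\mathbf E|+\min_R\,[2\tau(T\setminus R)+(k+1)|R|]\ \le\ E^{(k)}\ \le\ E_0 . \tag{11}$$
Each truncation is at least as accurate as the matching problem with the same price for unpaired faces.

**Thermodynamic Limit –** We now take the $L\times L$ square lattice with free boundary and $N=L^2$ spins. Our second main result is a sum rule, valid for every choice of couplings (see Appendix D):
$$(n_0+n_1)+3(n_2+n_3)+5(n_4+n_5)+\cdots\le|\mathbf E|/2 . \tag{12}$$
It is sharp at every depth. For each $k$ there is a periodic frustration pattern whose terms up to $n_k$ already sum to $|\mathbf E|/2-O(L)$. Since $n_k$ is nonincreasing and $|\mathbf E|\le2N$, the sum rule gives
$$n_k\le\frac{2N}{(k+1)^2},\qquad 0\le E_0-E^{(k)}\le\frac N{k+1}. \tag{13}$$

Let the couplings be independent, each negative with probability $p\in(0,1)$. An overline denotes the disorder average. Although $H_k$ is nonlocal, its eigenvalue counting function per spin has a nonrandom limit. In particular $\rho_k:=\lim\overline{n_k}/N$ exists, and it is strictly positive for every $k$ (see Appendix E). The bound (13) allows us to exchange the limits in $k$ and $L$:
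$$e_0:=\lim_{L\to\infty}\frac{\overline{E_0}}N=-2+\sum_{k=0}^\infty\rho_k . \tag{14}$$
Thus the infinite-volume hierarchy never terminates, and its truncations increase strictly to the true energy density.

Randomness makes the convergence faster. Uniformly in $L$ (see Appendix F),
$$\frac{\overline{E_0-E^{(k)}}}N=\begin{cases}O(k^{-3}),&p=1/2,\\[2pt] O\big([p/(1-p)]^{k/2}\big),&p<(3-2\sqrt2)/6 .\end{cases} \tag{15}$$
The constant in the second line depends on $p$. At $p=1/2$ we also have $\rho_k=O(k^{-4})$, and the mean number of levels in a sample is $O(\sqrt L)$.

Finally, the entropy is not driven to zero by the higher levels. For each $p\in(0,1)$ there is $s_*>0$ such that, for all large $L$, all $k\ge1$ and all $\beta>0$ (see Appendix G),
$$s_*\le\frac{\overline{S^{(k)}}}N\le\frac{\overline{S(\beta)}}N+O\Big(\frac{1+\beta}k+\frac{\ln L}N\Big). \tag{16}$$
Here $S(\beta)$ is the thermal entropy. That the exact entropy $S_0$ is extensive has long been known [13]. The new point is that the lower bound holds uniformly over the truncations, whose counts carry signs.

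**Discussion –** The hierarchy is the solution of a single signed matching problem, followed as the price of an unpaired face increases. This explains its integrality and brings the duality theory of matchings to bear on its convergence. It also constrains numerical work. The level-3 energy $-1.396$ reported in Ref. [4] lies above the standard estimate $e_0\approx-1.402$ [14]. By Eq. (14), the two cannot both be infinite-volume values. A distance cutoff in a matching algorithm cannot explain the difference, since a cutoff can only raise the energy.

Two questions remain open. We have not shown that the entropy series converges to $\lim\overline{S_0}/N$ when the volume is sent to infinity first. That would require control of a vanishing fraction of extremely small or large eigenvalues. We also do not claim that the exponent 3 in Eq. (15) is optimal. It comes from the square-root bound on domain-wall energies, and the true decay may be much faster.

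## Appendix A: Proof of the defect identity

We first fix the gauge. Link each corner to its images under $D$ and $C$. The resulting plane graph has one face for each vertex, edge and face of $\mathbf G$. Properties 1–3 prescribe the product of phases around each of these faces. By Euler's formula the prescribed values multiply to $(-1)^{|\mathbf V|+|\mathbf E|+|\mathbf V^*|}\prod_fW_f=1$. They can therefore be realized with entries $\pm1$, and any two realizations are conjugate by a diagonal unitary matrix.

We use the spinor method of Kaufman [15]. Take anticommuting generators $\xi_q$ with $\xi_q^2=1$, one per corner, and set $\xi(\psi):=\sum_q\psi_q\xi_q$. Let $\operatorname{str}$ denote the coefficient of the product of all the generators. It changes sign under conjugation by any one generator.

A rotation $O$ has a lift $\hat O$ in the spin group, unique up to sign, with $\hat O\xi(\psi)\hat O^{-1}=\xi(O\psi)$. Splitting $O$ into plane rotations by angles $\alpha_j$ gives $\operatorname{str}\hat O=\pm\prod_j\sin(\alpha_j/2)$. Hence
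$$\det(I-O)=4^{|\mathbf E|}(\operatorname{str}\hat O)^2 . \tag{A1}$$

Since $\det C=\prod_f(-1)^{d_f}W_f=1$, the matrix $C$ has a lift $\hat C$. For an edge $e=e(q)$ put $b_e:=\xi(Kq)\xi_q$. By property 3, this is the same for both choices of $q$. The $b_e$ commute and square to $-1$, and
$$(1+xb_e)\,\xi_q\,(1+xb_e)^{-1}=\frac{(1-x^2)\xi_q+2x\,\xi(Kq)}{1+x^2}.$$
With $b_F:=\prod_{e\in F}b_e$, a lift of $U$ is therefore
$$\hat U=(1+x^2)^{-|\mathbf E|/2}\,\hat C\sum_{F\subseteq\mathbf E}x^{|F|}b_F .$$

Let $\Sigma_R$ be the diagonal matrix that reverses the signs of the marked corners of $R$. For even $R$ its lift is $\xi_R:=\prod_{f\in R}\xi_{q_f}$. We compute $\omega(F):=\operatorname{str}(\hat Cb_F\xi_R)$.

For the modulus, note that $b_e$ lifts the sign reversal of two corners, one in each face adjacent to $e$. So $\hat Cb_F\xi_R$ lifts a signed cyclic shift around the faces. For this shift $O$,
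$$\det(I-O)=\prod_f\left[1+W_f(-1)^{\deg_Ff+\mathbf 1_{f\in R}}\right].$$
By Eq. (A1), $|\omega(F)|=2^{|\mathbf V^*|/2-|\mathbf E|}$ if $F$ is a join of $T\setminus R$, and $\omega(F)=0$ otherwise.

For the sign, take a vertex $v$ with incident edges $\delta v$ and with corners $q_1,\dots,q_d$ in the order given by $D$. Put $g:=\xi_{q_1}\cdots\xi_{q_d}$. Property 1 gives $\prod_i\xi(Dq_i)=(-1)^dg$. On the other hand, $\xi(Dq_i)=\hat Cb_{e(q_i)}\xi_{q_i}\hat C^{-1}$, and $b_{e(q_i)}$ commutes with $\xi_{q_j}$ for $j\ne i$. Thus $g\hat C=(-1)^d\hat Cb_{\delta v}g$, and
$$\omega(F)=(-1)^d\operatorname{str}(g\hat Cb_F\xi_Rg^{-1})=\operatorname{str}(\hat Cb_{\delta v}\,gb_F\xi_Rg^{-1}).$$
Conjugation by $g$ multiplies $b_F$ by $(-1)^{|F\cap\delta v|}$. The same sign appears in $b_{\delta v}b_F=(-1)^{|F\cap\delta v|}b_{F\triangle\delta v}$, so the two cancel. Only the sign from $\xi_R$ remains:
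$$\omega(F\triangle\delta v)=(-1)^{\#\{f\in R:\,v_f=v\}}\omega(F).$$
Two joins of the same set differ by the sum of $\delta v$ over the enclosed vertices. Hence $\omega$ is proportional to $\epsilon_R$, and Eq. (A1) gives
$$\det(I-U\Sigma_R)=2^{|\mathbf V^*|}(1+x^2)^{-|\mathbf E|}P_R(x)^2 .$$

For odd $R$ this determinant is zero, because an orthogonal matrix of determinant $-1$ in even dimension has the eigenvalue $1$. Finally, $I-U\Sigma_R$ is $I-U$ with the marked columns of $R$ replaced by those of $I+U$. Expanding the left side of Eq. (3) by columns proves the identity.

## Appendix B: Proof of Hermiticity at all levels

By Eq. (3), $I-U$ is invertible for $x>0$. Unitarity of $U$ gives
$$(I-U)^{-1}+(I-U^\dagger)^{-1}=I . \tag{B1}$$

The matrix $M_0(0)=I-C$ is normal. Suppose that $M_j(0)$ is normal for all $j<k$. Then $M_j^{11}(0)$ is invertible and the other three blocks are $O(x)$. So Eq. (4) defines an operator $M_k$ that is analytic at $x=0$.

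The inverse of a Schur complement is a diagonal block of the inverse. Hence $(x^kM_k)^{-1}$ is the compression of $(I-U)^{-1}$ to $\mathcal K_{k-1}$. Compressing Eq. (B1) gives $M_k^{-1}+(M_k^\dagger)^{-1}=x^kI$, which is Eq. (5). In particular $M_k(0)$ is anti-Hermitian, hence normal, and the induction continues.

The determinant of $I-U$ vanishes at $x=0$ to order at least $n_0+\dots+n_k$ for every $k$. Its order is finite, so $n_k=0$ eventually. Block Gaussian elimination at each level now gives
$$I-U=X(x)\Big[\bigoplus_{j\ge0}x^jB_j(x)\Big]Y(x),\qquad X(0)=Y(0)=I, \tag{B2}$$
with analytic factors. Here $B_j(0)$ is the restriction of $M_j(0)$ to its image, so it is invertible. Such Schur chains are standard for symmetric matrices [16].

## Appendix C: Proof of the level-$k$ formula

Fix $k\ge1$ and numbers $t_f>0$. Put $\theta_f=x^kd_ft_f$ in Eq. (3), and let $\mathsf t:=\sum_ft_f|f\rangle\langle f|$. We find the leading term of each side as $x\to0$.

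On the left, insert Eq. (B2) and extract $X$ and $Y$. Divide the rows of block $j$ by $x^{\min(j,k)}$. This removes the power $x^{n_0+\dots+n_{k-1}}$. The remaining matrix has a block triangular limit, whose diagonal blocks for $j<k$ are $B_j(0)$.

The last diagonal block acts on $\mathcal K_{k-1}$. Since $I+C=2$ on $\mathcal K_0$ and $\langle q_f|f\rangle^2=1/d_f$, it equals $2(iH_k+\Pi_{k-1}\mathsf t\Pi_{k-1})$. Its symmetric part is positive definite, so it is invertible.

An unfrustrated face contributes $2$ to $\det B_0(0)$, and a frustrated face contributes $d_f$. The powers of two from all the blocks combine to $2^{|\mathbf V^*|}$.

On the right side of Eq. (3), the set $R$ contributes a positive leading term of order $2\ell_R+k|R|$. These terms cannot cancel. Equating the orders gives Eq. (7). Equating the coefficients gives
$$\mu_{k-1}\det\nolimits_{\mathcal K_{k-1}}(iH_k+\Pi_{k-1}\mathsf t\Pi_{k-1})=\sum_{R\in\mathcal M_k}c_R^2d_R\prod_{f\in R}t_f , \tag{C1}$$
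where $\mu_k:=d_T\prod_{j=1}^k{\det}'(iH_j)$.

Equation (C1) is a polynomial identity in the $t_f$. By the Cauchy–Binet formula, the part of lowest degree on its left side is
$$\mu_k\det\nolimits_{\mathcal K_k}(\Pi_k\mathsf t\Pi_k)=\mu_k\sum_{|R|=n_k}\det(\Pi_k)_R\prod_{f\in R}t_f .$$
It must equal the sum over $\mathcal R_k$ on the right. Setting all $t_f=1$ in these two parts gives $\mu_k=\mathsf m_k$, which proves Eq. (9). Comparing their monomials gives Eq. (10). Setting all $t_f=t$ in Eq. (C1) gives Eq. (8).

Once $n_{k-1}=0$, Eq. (C1) forces $\mathcal M_k=\{\emptyset\}$. This recovers $E^{(k)}=E_0$ and $S^{(k)}=S_0$.

## Appendix D: Proof of the sum rule

We use the Edmonds–Johnson theorem in its uncrossed form [17]. It provides sets of faces $A$, with weights $y_A>0$, such that:

- each $|A\cap T|$ is odd, and no $A$ contains the outer face;
- any two of the sets are nested or disjoint;
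- each dual edge lies in cuts $\delta A$ of total weight at most $1$;
- $\sum_Ay_A=\tau(T)$.

Define the height $h(A):=y_A+\max_{A'\subsetneq A}h(A')$, where the maximum runs over the family and is zero if empty. Give $A$ the interval $I_A:=(h(A)-y_A,h(A)]$. Nested sets have disjoint intervals. Let
$$w(m):=\sum_A|I_A\cap(m,\infty)|$$
be the weight above height $m$.

*High sets have long boundaries.* Some plaquette $f$ lies in a chain of subsets of $A$ with total weight $h(A)$. Walk from $f$ in a lattice direction until first leaving $A$. The walk crosses every cut of the chain, so it has at least $\lceil h(A)\rceil$ steps. Hence $A$ meets at least $2\lceil h(A)\rceil-1$ rows and as many columns. Each of these contributes at least two edges to $\delta A$. It follows that
$$|\mathbf E|\ge\sum_Ay_A|\delta A|\ge\sum_A\int_{I_A}4(2\lceil u\rceil-1)\,du=4w(0)+8\sum_{m\ge1}w(m). \tag{D1}$$

*High levels require high sets.* Replace each weight $y_A$ by $|I_A\cap(0,m]|$. The sets containing a given face now have total weight at most $m$. A join of $T\setminus R$ crosses $\delta A$ whenever $A\cap R=\emptyset$. Therefore
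$$\tau(T\setminus R)\ge\tau(T)-w(m)-m|R| . \tag{D2}$$
We know that $\sum_jn_j=2\tau(T)=2w(0)$. Equation (7) at $k=2m$, together with Eq. (D2), then gives $\sum_{j\ge2m}n_j\le2w(m)$. Inserting this in Eq. (D1) yields $|\mathbf E|\ge2\sum_j(2\lfloor j/2\rfloor+1)n_j$, which is Eq. (12).

*Isolated faces.* Suppose that $f\in T$ is at dual distance greater than $k$ from the rest of $T$. We claim that $|f\rangle\in\mathcal K_k$.

The matrix $I-C$ is diagonal in the faces, and $M_0-(I-C)=O(x)$ couples only equal or adjacent faces. Expanding $(M_0^{11})^{-1}$ shows that $M:=xM_1$ satisfies $M_{f'f}=O(x^{k+1})$ for $f'\ne f$. Equation (5) gives
$$M_{ff}(2-M_{ff})=\sum_{f'\ne f}M_{f'f}^2 ,$$
so $M_{ff}=O(x^{2k+2})$. Hence $M_1|f\rangle=O(x^k)$. By Eq. (4), each further level lowers this order by at most one. The claim follows.

*Sharpness.* Let $r=k+1$. For $r=2m$, frustrate the plaquettes of the lattice generated by $(m,m)$ and $(m,-m)$. For $r=2m+1$, use $(m,m+1)$ and $(m+1,-m)$. Both lattices have minimum $\ell^1$ distance $r$ and density $1/\lceil r^2/2\rceil$. By the claim, $n_j\ge N/\lceil r^2/2\rceil-O(L)$ for all $j\le k$. The first $r$ coefficients in Eq. (12) sum to $\lceil r^2/2\rceil$, so the sum rule is saturated up to $O(L)$.

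## Appendix E: Existence of the level densities

For $k\ge1$, let $\mathcal N_k(t)$ count the eigenvalues of $H_k$ in $[-t,t]$. Suppose that $t>0$ is not an eigenvalue. By Eq. (B2), for small $x$ the number $\mathcal N_k(t)$ equals the number of singular values of $I-U$ below $2tx^k$. Deleting one row and one column changes the latter count by at most one.

Tile the lattice with $l\times l$ boxes. Keep only the corners at vertices interior to a complete box. This deletes $O(L^2/l+Ll)$ rows and columns and leaves a direct sum over the boxes. Each block is gauge equivalent to the corresponding block of the box's own matrix, because the two have the same phase products. Hence
$$\Big|\mathcal N_k(t)-\sum_{\text{boxes}}\mathcal N_k^{\rm box}(t)\Big|=O(L^2/l+Ll),$$
uniformly in $k$ and $t$. Right-continuity extends this to all $t\ge0$.

The boxes are independent and identically distributed. Letting $L\to\infty$ and then $l\to\infty$ shows that $\mathcal N_k(t)/N$ converges in mean to a constant. The case $t=0$ gives $\rho_k$. At level zero, directly, $\rho_0=[1-(1-2p)^4]/2$.

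Every finite frustration pattern has positive probability. The isolated faces of Appendix D therefore give $\rho_k>0$. At $p=1/2$ they give $\rho_k\ge2^{-(2k^2+2k+1)}$.

## Appendix F: Proof of the convergence rates

Put $\lambda=k+1$. By Eq. (11),
$$E_0-E^{(k)}\le\max_R\,[2\tau(T)-2\tau(T\setminus R)-\lambda|R|]. \tag{F1}$$

*Symmetric disorder.* For a set $S$ of plaquettes, let $\bar S$ be $S$ with the outer face added if $|S|$ is odd. Define
$$\Delta_S:=\tau(T)-\tau(T\triangle\bar S),\qquad\Phi(s):=\max_{|S|\le s}\Delta_S\ge0 .$$

Fix $S$, $S'$ and a join $\Gamma$ of $\bar S\triangle\bar S'$, and condition on the couplings outside $\Gamma$. Reversing all couplings in $\Gamma$ changes the sign of $\Delta_S-\Delta_{S'}$. At $p=1/2$ its conditional mean is therefore zero. This is the symmetry behind the classical bound on domain-wall fluctuations, reviewed in Ref. [18]. One coupling changes the difference by at most $2$, so the bounded-differences inequality gives
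$$\Pr(|\Delta_S-\Delta_{S'}|>u)\le2e^{-u^2/(2|\Gamma|)}.$$
By a union bound, the maximum of $n$ such differences with $|\Gamma|\le b$ has $L^8$ norm $O(\sqrt{b(1+\ln n)})$.

We now apply Dudley's chaining [19]. For $1\le s\le N$, choose $m$ with $2^m\le L/\sqrt s<2^{m+1}$. Let $|S|\le s$. For $0\le i\le m$, form $S_i$ by rounding coordinates down to multiples of $2^i$ and cancelling coincident points in pairs. Thus $S_0=S$, and we put $S_{m+1}:=\emptyset$.

The set $S_i$ determines $S_{i+1}$, and their difference has a join of size $O(2^is)$. For $i<m$ this holds because each point moves a distance $O(2^i)$. For $i=m$, connect the points to the outer face along the $O(L/2^m)$ rows that contain them. These rows have total length $O(L^2/2^m)=O(2^ms)$.

Each $S_i$ has at most $s$ points in a grid of $O(4^{m-i}s)$ sites. So it takes $e^{O(s(1+m-i))}$ values. Summing over the scales,
$$\|\Phi(s)\|_8=O\Big(s\sum_{i=0}^m\sqrt{2^i(1+m-i)}\Big)=O(s^{3/4}N^{1/4}). \tag{F2}$$
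This also holds for $s>N$, where $\Phi$ is constant.

Grouping the sets in Eq. (F1) by size gives
$$E_0-E^{(k)}\le\sum_{s=1,2,4,\dots}\big(2\Phi(s)-\lambda s/2\big)_+ .$$
For $u\ge0$ and $b>0$ we have $(u-b)_+\le\min(u,u^8/b^7)$. By Eq. (F2), the term $s$ therefore has mean
$$O\big(\min(s^{3/4}N^{1/4},\,N^2\lambda^{-7}s^{-1})\big).$$
These bounds decay geometrically on both sides of $s=N\lambda^{-4}$, and they sum to $O(N\lambda^{-3})$. This proves the first line of Eq. (15). Monotonicity of $\rho_k$ then gives $\rho_k=O(k^{-4})$.

If $n_k>0$, compare a set $R\in\mathcal R_k$ with $\emptyset$. This gives $k|R|\le2\tau(T)-2\tau(T\setminus R)$. Hence $k\le4\sum_{s=1,2,4,\dots}\Phi(s)/s$, and this sum has mean $O(N^{1/4})=O(\sqrt L)$.

*Small $p$.* We adapt the path counting of Ref. [20]. Let $R$ attain the maximum in Eq. (F1), and let $F$ be a shortest join of $T\setminus R$. The negative bonds form a join $F_0$ of $T$. So $F\triangle F_0$ contains edge-disjoint self-avoiding paths $\pi$ that pair up $R$. Then $\tau(T)\le|F|+\sum|\pi|$, and so $E_0-E^{(k)}\le2\sum|\pi|$.

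Replacing $F$ by $F\triangle\pi$ removes two faces from $R$ and changes $|F|$ by $-\sum_{e\in\pi}J_e$. Optimality forces $-\sum_{e\in\pi}J_e\ge\lambda$. For a fixed path of length $n$, the Chernoff bound shows that this has probability at most
$$[p/(1-p)]^{\lambda/2}\,[4p(1-p)]^{n/2}.$$
There are $O(Nn3^n)$ self-avoiding dual paths of length $n$, including those through the outer face. The sum over $n$ converges when $36p(1-p)<1$. This proves the second line of Eq. (15).

## Appendix G: Proof of the entropy bounds

Let $R\in\mathcal R_k$. Comparison with $\emptyset$ gives $\ell_R\le\tau(T)$, and Eq. (13) gives $|R|\le2N/(k+1)^2\le N/k$. Equation (D1) implies $w(k)\le N/(4k)$ for any frustrated set. Applying Eq. (D2) with $R$ itself in the role of $T$, we get
$$\tau(R)\le\frac N{4k}+k|R|\le\frac{3N}k . \tag{G1}$$

*Upper bound.* Take the symmetric difference with a fixed shortest join of $R$. This maps the joins counted by $c_R$ injectively to joins of $T$ of size at most $\tau(T)+3N/k$. Hence
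$$2|c_R|\le2x^{-\tau(T)-3N/k}P_\emptyset(x)=e^{6\beta N/k}Ze^{\beta E_0}\le e^{6\beta N/k+S(\beta)}.$$
Also $\sum_{R\in\mathcal R_k}d_R\le\binom N{n_k}4^{n_k}L\le Le^{O(N/k)}$. Equation (9) gives the upper bound in Eq. (16).

*Lower bound.* Because of the signs, exhibiting many joins is not enough. We show instead that $c_R$ is divisible by a large power of two.

A *cell* is a $6\times6$ block of plaquettes that is frustrated exactly at $(3,3)$ and $(4,4)$. Its *pivot* is the spin shared by these two plaquettes. The pivot is *free* in a join $F$ if exactly two of its four bonds belong to $F$. A *motif* is a $25\times25$ array of cells. Tile the lattice with blocks of this size, and let $Q$ count the blocks that are motifs. For large $L$ we have $\overline Q\ge aN$, with $a=a(p)>0$.

Let $F$ be a join of $T\setminus R$ of size $\ell_R$, and consider a motif disjoint from $R$. In each of its cells, $F$ has an edge at each of the two frustrated plaquettes. If it has no third edge inside the cell, parity forces these two edges to meet at $(3,4)$ or $(4,3)$. The pivot is then free.

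So a motif without a free pivot contains at least $3\cdot625=1875$ edges of $F$. We can replace them by two edges per cell, together with a subset of the dual cycle through the border plaquettes that restores the parities there. This uses at most $1250+596=1846$ edges, so it shortens $F$.

These replacements are independent in different motifs. By Eq. (G1), $|F|-\tau(T\setminus R)\le3N/k$, so at most $3N/k$ of them are possible. At most $N/k$ motifs meet $R$. Thus $F$ has at least $Q-4N/k$ free pivots in motifs disjoint from $R$.

Flipping one of these pivots preserves $|F|$, the sign $\epsilon_R(F)$ and the set of free pivots. The joins counted by $c_R$ therefore split into classes of constant sign. Each class has size $2^j$ for some $j\ge Q-4N/k$. Since $c_R$ is a nonzero integer, $|c_R|\ge2^{Q-4N/k}$.

For $k\ge k_0:=\lceil8/a\rceil$, Eq. (9) now gives $\overline{S^{(k)}}\ge\frac12aN\ln2$. For $k<k_0$, all faces have degree at least four, so $\mathsf m_k\ge4^{n_k}$ and $S^{(k)}\ge n_{k_0}\ln2$. Since $\rho_{k_0}>0$, the lower bound in Eq. (16) follows.
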